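\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\LL}{{\cal L}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\bl}{\overline{\ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sect}[1]{\par\bigskip\centerline{\sc #1}\nopagebreak\smallskip}
\newcommand{\no}[1]{\par\medskip{\bf (#1).}\ }
\newcommand{\pf}{\par\smallskip{\bf Proof.}\ }
\newcommand{\qed}{\ {\bf q.e.d.}\par}
\begin{document}
\title{Minimal sections, Pfaffians, and the theta divisor
of the Verra threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{0. Introduction}

\no{0.1}
Let $T$ be a general complex divisor of bidegree $(2,2)$ in the Segre
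variety $W=\PP^2\times\PP^2\subset\PP^8$, and let $(J(T),\Theta)$ be
its intermediate jacobian. Iliev's paper [I1] contains two theorems on
$\Theta$. The first, [I1, Theorem 4.1], parameterizes $\Theta$ by the
minimal sections of the conic bundle $T\to\PP^2$ over plane cubics.
The second, [I1, Theorem 6.6], recovers $T$ from the tangent cones of
$\Theta$ along a $3$-dimensional component of $\Sing\Theta$.

We give short proofs of both, independent of each other after
section 1. Apart from textbook material, they use only Mumford's
description of the Prym theta divisor and Beauville's isomorphism of
$J(T)$ with a Prym variety.

\no{0.2}
The parameterization is Theorem (3.2). Its statement in [I1] needs a
correction. There the ruled surfaces attached to $\Theta$ are said to
have invariant $e=0$ and minimal sections of bidegree $(3,6)$. The
right values are $e=-1$ and $(3,7)$, and we shall see that the
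sections of bidegree $(3,6)$ dominate the whole of $J(T)$. The
correction is Iliev's own: in the published version [I2] the curves
have degree $10$ (see also [I3]).

The work lies in finding $e$ for the two families of ruled surfaces,
and in deciding which family belongs to $\Theta$. The argument of [I1]
studies the surfaces swept out by sections. That of [I3], which
applies to other conic bundles as well, uses versal deformations and a
degeneration to unions of lines. Here the first question is settled by
a count of parameters (2.2), and the second by computing $h^0$ of one
line bundle (2.3).

\no{0.3}
The Torelli theorem is Theorem (5.2). The proof in [I1] constructs a
family of elliptic sextics and differentiates its Abel--Jacobi map,
following Voisin [Vo]. It then uses two results of Verra [Ve]: the
dimension of $\Sing\Theta$, and the description of the quadrics
through the Prym-canonical curves of the two conic bundle structures.
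We need none of this. A quadric of rank $6$ which cuts out $T$ on $W$
is the Pfaffian of a $4\times4$ matrix, and from that matrix we write
down a point of $\Theta$ having the quadric as its tangent cone (4.2).
An example built from $SO(3)$ shows that there are enough such
quadrics (4.3). We also treat every point of the component, whatever
the multiplicity of $\Theta$ there (5.1).

\no{0.4}
The surfaces $S(L)$ and their minimal sections are due to Iliev. The
role of the quadrics of rank $6$ is taken from [Vo] and [I1]. The
Prym-canonical model in (1.1)--(1.2) is known from [B1] and [Ve].
Verra also proves a generic Torelli theorem for $T$; see the accounts
in [CFNP, \S2] and [DIM, \S8]. The resolution in (4.2) uses the
familiar techniques of [B2] and [BEH]. Lemma (5.1) is modelled on the
classical inclusion $W^1_{g-1}+C-C\subset W_{g-1}$ for a curve $C$.
The comparisons of proofs above refer to [I1] and [I3]; the full texts
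of [I2] and [Ve] were not consulted.

\sect{1. Preliminaries}

\no{1.1} {\it The discriminant pair.}
Write the equation of $T$ as $q(x,y)={}^ty\,A(x)\,y$, where
$x,y\in\CC^3$ and $A$ is a symmetric matrix of quadratic forms. The
point $(x,y)\in W$ is $x\otimes y\in\CC^3\otimes\CC^3=\CC^9$. Let
$p:T\to\PP^2$ be the projection to $x$. Its discriminant is the smooth
sextic $\Delta$ with equation $\delta=\det A$, that is
\begin{equation}
\delta=A_{33}(A_{11}A_{22}-A_{12}^2)
-(A_{11}A_{23}^2-2A_{12}A_{13}A_{23}+A_{22}A_{13}^2). \label{det}
\end{equation}
The components $\ell,\bl$ of the singular fibers form an \'etale
double covering $\pi:\tD\to\Delta$, with involution $\iota$. We write
$\pi_*\OO=\OO\oplus\eta$.

Let $\ell\in\tD$ lie over $x$. Then $A(x)=u\,{}^tv+v\,{}^tu$, where
$\ell=\{u\cdot y=0\}$ and $\bl=\{v\cdot y=0\}$. The vector
$s=u\times v$ represents the point $\ell\cap\bl$. It is a nowhere
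vanishing anti-invariant section of $\CC^3\otimes\pi^*\OO(2)$, and
\begin{equation}
\adj A(x)=-s\,{}^ts,\qquad A(x)\,y=y\times s\quad\mbox{for }y\in\ell .
\label{s}
\end{equation}
Since $s$ spans the kernel of $A$, we have on $\PP^2$ the exact
sequence
$$
0\to\OO(-2)^3\stackrel{A}{\longrightarrow}\OO^3
\stackrel{{}^ts}{\longrightarrow}\eta(2)\to0 .
$$
Hence $s_1,s_2,s_3$ are a basis of $H^0(\eta(2))$. In particular
$\eta\ne\OO$, and $\tD$ is connected, of genus $19$. Similarly
$b\mapsto b(x,s)$ identifies the bilinear forms $b$ with
$H^0(\eta(3))=H^0(\omega_\Delta\otimes\eta)$. In the chart
$x=(1,\xi,\zeta)$, the anti-invariant differential on $\tD$ attached
to $b$ is
\begin{equation}
b(x,s)\,\frac{d\zeta}{\partial\delta/\partial\xi}\,. \label{form}
\end{equation}

\no{1.2} {\it The Prym variety} ([Mu1], [Mu2, \S6]; see also
[CM, \S2]).
Let $P$ be the Prym variety of $\pi$. Its cotangent space is
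$H^0(\omega_\Delta\otimes\eta)$, so (1.1) identifies its projectivized
tangent spaces with the ambient space $\PP^8$ of $T$.

{\bf (a).} The set $\Nm^{-1}(\omega_\Delta)\subset{\rm Pic}^{18}\,\tD$
consists of two translates $P^+$ and $P^-$ of $P$, on which $h^0$ is
even and odd respectively. Adding $\bl-\ell$ interchanges them. The set
$\Theta=\{\LL\in P^+:h^0(\LL)>0\}$ is a theta divisor.

{\bf (b).} Let $\LL\in P^+$, and suppose that $f_1,\dots,f_4$ is a
basis of $H^0(\LL)$. The entries of the skew matrix
$(f_i\,\iota^*f_j-f_j\,\iota^*f_i)$ lie in
$H^0(\omega_\Delta\otimes\eta)$. If its Pfaffian is a nonzero
quadratic form, then it is the equation of the tangent cone of
$\Theta$ at $\LL$.

\no{1.3} {\it The Abel--Jacobi map} ([B1, ch.\ II, III]; see also
[FJSVV]).
The incidence correspondence $\{(\ell,t):t\in\ell\}\subset\tD\times T$
assigns to a $1$-cycle $z$ on $T$ a divisor class $L(z)$ on $\tD$. For
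a curve transverse to $p^{-1}(\Delta)$, this is the sum of the lines
$\ell$ through the points of intersection. On homologically trivial
cycles, $z\mapsto L(z)$ is the Abel--Jacobi map $\Phi$ followed by an
isomorphism $J(T)\cong P$ of principally polarized abelian varieties.

By the Lefschetz theorem, the homology class of a $1$-cycle is
determined by its {\it bidegree}, the pair of its degrees on
$\OO(1,0)$ and $\OO(0,1)$.

\no{1.4} {\it Ruled surfaces over an elliptic curve $C$}
([At], [H, V.2]).
A section is {\it minimal} if its self-intersection is the least
possible, and this least value is denoted by $-e$. One always has
$e\ge-1$, and an elementary transformation changes the parity of $e$.
If $e=-1$, the surface is $\Sym^2C$ and the minimal sections are the
curves $c+C$, $c\in C$. At most two of them pass through any point.

\sect{2. Minimal sections over plane cubics}

\no{2.1} {\it The surfaces $S(L)$.}
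Let $\Supp\Theta$ and $\Supp P^-$ be the sets of effective divisors on
$\tD$ with class in $P^+$ and $P^-$ respectively. For such a divisor
$L$, the divisor $\pi_*L$ is cut on $\Delta$ by a unique cubic $C$.
The map $L\mapsto C$ is open, being a base change of the finite flat
map $\Sym^{18}\tD\to\Sym^{18}\Delta$. So the divisors lying over
general cubics are dense in both sets.

Let $C$ be smooth and transverse to $\Delta$. The surface
$S=p^{-1}(C)$ is smooth, and a divisor $L=\ell_1+\dots+\ell_{18}$ over
$C$ is a choice of one line in each of its singular fibers.
Contracting $\bl_1,\dots,\bl_{18}$ gives a ruled surface $S(L)\to C$
with $18$ marked points. A section of $S(L)$ which avoids the marked
points lifts to a curve $\sigma\subset S$ with the same
self-intersection, and $L(\sigma)=L$. For any other section, the
proper transform has smaller self-intersection.

Since $K_S=\OO_S(2,-1)$, adjunction gives
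\begin{equation}
\sigma^2=d-6\quad\mbox{for a section $\sigma\subset S$ of bidegree }(3,d).
\label{self}
\end{equation}

\no{2.2} {\bf Lemma.}
{\sl If $T$ and $C$ are general, every section of $S\to C$ has
$d\ge6$.}

\pf
The pairs $(q,C)$ for which this fails form a constructible set. So it
is enough to fix a smooth cubic $C$ and to treat the general $q$. A
section is a map $y:C\to\PP^2$ with $q(x,y(x))=0$, and $d$ is the
degree of $N=y^*\OO(1)$. The constant maps depend on $2$ parameters,
and each imposes $6$ conditions on $q$.

Let $1\le d\le5$. The maps $y$ depend on at most $1+(3d-1)=3d$
parameters. Two general linear forms in $y$ give an exact sequence
$$
0\to N^{-1}\to\OO_C^2\to N\to0 .
$$
Twist it by $\OO_C(2)$ and by $N(2)$. As
$H^1(N^{-1}(2))=H^1(\OO_C(2))=0$, both maps
$$
H^0(\OO_C(2))^{\oplus2}\to H^0(N(2)),\qquad
H^0(N(2))^{\oplus2}\to H^0(N^2(2))
$$
are onto. Thus the forms of bidegree $(2,2)$ restrict onto
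$H^0(N^2(2))$, and $y$ imposes $6+2d$ conditions on $q$. Since
$6+2d>3d$, the general $q$ admits no such $y$.\qed

\no{2.3} {\bf Lemma.}
{\sl If $z$ is a $1$-cycle of bidegree $(3,6)$, then $L(z)\in P^-$.}

\pf
By (1.3), one example suffices. The second projection of $T$ has
singular fibers, so $T$ contains a line $\Lambda\times\{y\}$. We may
take $y=(0,0,1)$, and $q$ general among the forms with
$A_{33}|_\Lambda=0$. Then $A_{13}$ and $A_{23}$ are coprime on
$\Lambda$, and $\Lambda$ is transverse to $\Delta$ by (\ref{det}) and
Bertini's theorem. Let $B=L(\Lambda\times\{y\})$. It consists of six
lines through $y$, one over each point of $\Lambda\cap\Delta$.

Let $z$ be the sum of $\Lambda\times\{y\}$, a general complete
intersection of divisors of types $(1,0)$ and $(0,1)$, and two smooth
fibers of $p$. Its bidegree is $(1,0)+(2,2)+(0,4)$, and
$L(z)=\pi^*\OO(1)\otimes\OO(B)$. By Riemann--Roch,
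$$
h^0(L(z))=h^0(\pi^*\OO(2)\otimes\OO(-B)).
$$
The space $H^0(\pi^*\OO(2))$ has dimension $9$. It is spanned by the
quadratic forms in $x$ and by $s_1,s_2,s_3$. Restrict it to $B$. The
quadratic forms give a space of dimension $3$. This space contains
$s_1$ and $s_2$, because (\ref{s}) gives $s_1=A_{23}$ and
$s_2=-A_{13}$ on $B$.

It does not contain $s_3$. Otherwise $s$ would agree on $B$ with a
nonzero vector $a(x)$ of quadratic forms on $\Lambda$. The vector of
quartics $A(x)a(x)$ would vanish at six points of $\Lambda$, hence
identically, and $\Lambda$ would lie in $\Delta$.

So the restriction has rank $4$, and $h^0(L(z))=5$ is odd.\qed

\no{2.4} {\bf Corollary.}
{\sl Let $L$ lie over a general cubic.

{\bf (i).} If $L\in\Supp P^-$, then $e(S(L))=0$. Every minimal section
lifts to an elliptic curve $\sigma\subset T$ of bidegree $(3,6)$ with
$L(\sigma)=L$.

{\bf (ii).} If $L\in\Supp\Theta$, then $e(S(L))=-1$. All but finitely
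many minimal sections lift to elliptic curves $\sigma\subset T$ of
bidegree $(3,7)$ with $L(\sigma)=L$.}

\pf
By (2.2) and (\ref{self}), no section of $S$ has negative
self-intersection. The same follows for $S(L)$, so $e$ is $0$ or $-1$.

If $e=0$, a minimal section avoids the marked points, for otherwise
its proper transform would be negative. It has $d=6$, and so
$L\in\Supp P^-$ by (2.3).

If $e=-1$, replace $\ell_1$ by $\bl_1$. This is an elementary
transformation, so the new surface has $e=0$ and the new divisor lies
in $\Supp P^-$. Hence $L\in\Supp\Theta$ by (1.2)(a). By (1.4), only
finitely many minimal sections meet the marked points. The others have
$d=7$ by (\ref{self}).\qed

\sect{3. The Abel--Jacobi image of the minimal sections}

\no{3.1}
Let ${\cal C}_\theta$ be the closure, in the Chow variety of $T$, of
the family of curves in (2.4)(ii). This is the family of minimal
sections of the surfaces $S(L)$, for general $L\in\Supp\Theta$. It has
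dimension $9+1=10$, and its general member is an elliptic curve of
bidegree $(3,7)$. Define ${\cal C}_-$ in the same way from (2.4)(i).

\no{3.2} {\bf Theorem.}
{\sl Let $T$ be general. The Abel--Jacobi image
$\Phi({\cal C}_\theta)$ is a translate of the theta divisor of $J(T)$,
and $\Phi({\cal C}_-)=J(T)$.}

\pf
By (1.3), we may identify $\Phi$, up to a translation, with
$\sigma\mapsto L(\sigma)$. The map $\Supp\Theta\to\Theta$ is onto, and
the divisors over general cubics are dense in $\Supp\Theta$ by (2.1).
So the curves of (2.4)(ii) are sent onto a dense subset of $\Theta$.
As ${\cal C}_\theta$ is complete, its image is $\Theta$. The same
argument applies to ${\cal C}_-$, because every class in $P^-$ is
effective.\qed

\sect{4. Quadrics of rank 6 and singular points of $\Theta$}

\no{4.1} {\it The line bundle of a Pfaffian equation.}
Let $E=\CC^4$. The Pfaffian is a nondegenerate quadratic form on
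$\wedge^2E$. It defines the Grassmannian $G\subset\PP^5$ of lines in
$\PP(E)=\PP^3$. A {\it Pfaffian equation} of $T$ is a linear map
$$
m:\CC^9\to\wedge^2E\quad\mbox{with}\quad\Pf m(x\otimes y)=q(x,y).
$$
Such an $m$ has no zero on $W$, since $T$ would be singular there. So
$m$ maps $T$ to $G$, and embeds each conic $p^{-1}(x)$ as the
intersection of $G$ with a plane.

A line $\ell\in\tD$ thus becomes a pencil of lines in $\PP^3$. Let
$f(\ell)$ be the vertex of this pencil. We have $f(\ell)\ne f(\bl)$:
otherwise the plane spanned by the two pencils would be the plane of
all lines through one point, which lies in $G$. The line
$m(x\otimes s)$ belongs to both pencils. Therefore
\begin{equation}
m(x\otimes s)\ \mbox{ is the line joining $f(\ell)$ and $f(\bl)$.}
\label{join}
\end{equation}
Let $\LL_m=f^*\OO(1)$. The map $f:\tD\to\PP^3$, and hence $\LL_m$,
depends algebraically on $m$.

\no{4.2} {\bf Proposition.}
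{\sl Let $m$ be a Pfaffian equation of $T$.

{\bf (i).} There is an exact sequence on $\PP^2$
$$
0\to E\otimes\OO(-3)\to E^*\otimes\OO\to\pi_*\LL_m\to0 .
$$
In particular $H^0(\LL_m)=E^*$.

{\bf (ii).} $\LL_m$ is a double point of $\Theta$, with tangent cone
$\Pf\circ\,m=0$.}

\pf
(i). The evaluation $E^*\otimes\OO\to\pi_*\LL_m$ is onto, because
$f(\ell)\ne f(\bl)$. Its target is a bundle of rank $2$ on a sextic.
So its kernel ${\cal K}$ is locally free of rank $4$, with determinant
$\OO(-12)$.

The space $E\oplus E^*$ is the Clifford module of $\Pf$. An element
$w\in\wedge^2E$ acts by an operator which interchanges the summands,
has square $\Pf(w)$, and sends $e\in E$ to
$w\wedge e\in\wedge^3E=E^*$. Choose a basis $v_1,v_2,v_3$ of $\CC^3$
with determinant $1$. Let $\gamma_j$ be the operator of
$m(x\otimes v_j)$, and put
$$
\Gamma(x)=\frac16\sum_{\tau\in S_3}{\rm sgn}(\tau)\,
\gamma_{\tau(1)}\gamma_{\tau(2)}\gamma_{\tau(3)}\ :\ E\to E^* .
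$$
This is cubic in $x$, and does not depend on the basis. For a basis
orthogonal with respect to $A(x)$, the $\gamma_j$ anticommute and
$\Gamma(x)=\gamma_1\gamma_2\gamma_3$. Hence $\Gamma(x)$ is invertible
for $x\notin\Delta$.

For $x\in\Delta$ take $v_1=s$. The image of $\Gamma(x)$ then lies in
$m(x\otimes s)\wedge E$. By (\ref{join}), these linear forms vanish at
$f(\ell)$ and $f(\bl)$. So $\Gamma$ injects $E\otimes\OO(-3)$ into
${\cal K}$. The two bundles have the same rank and determinant, hence
$\Gamma$ is an isomorphism.

(ii). Regard $f=(f_1,\dots,f_4)$ as a section of $E\otimes\LL_m$. Then
$f\wedge\iota^*f$ and $m(x\otimes s)$ are nowhere vanishing sections
of $\wedge^2E\otimes\LL_m\otimes\iota^*\LL_m$ and
$\wedge^2E\otimes\pi^*\OO(3)$ respectively. Both are anti-invariant,
and they are proportional at each point by (\ref{join}). Their ratio
is invariant, so it descends to an isomorphism
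$\Nm\LL_m\cong\OO_\Delta(3)=\omega_\Delta$, under which
$$
f_i\,\iota^*f_j-f_j\,\iota^*f_i=m_{ij}(x\otimes s).
$$
By (i), the $f_i$ are a basis of $H^0(\LL_m)$. Thus $\LL_m\in P^+$,
and the matrix in (1.2)(b) is $m$ itself. Its Pfaffian is nonzero
since $q\neq0$.\qed

\no{4.3}
Regard $z\in\CC^9$ as a $3\times3$ matrix. The space $I_2(W)$ of
quadratic forms vanishing on $W$ has as a basis the nine entries of
$\adj z$. The quadratic forms which restrict to $q$ on $W$ make up an
affine space ${\cal A}_q$ over $I_2(W)$. Their common zero locus is
$T$.

\smallskip
{\bf Lemma.}
{\sl For general $q$, there is an irreducible $3$-dimensional variety
$Y\subset{\cal A}_q$ of forms of rank $6$ which lies in no affine
hyperplane of ${\cal A}_q$.}

\pf
The forms of rank $6$ on $\CC^9$ make up a smooth variety $X$ of
dimension $39$. Its tangent space at $Q$ consists of the forms
vanishing on $\ker Q$. So the restriction
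$r:X\to H^0(\OO_W(2,2))=\CC^{36}$ is smooth at $Q$, of relative
dimension $3$, as soon as $I_2(W)$ maps onto $\Sym^2(\ker Q)^*$.

Consider the points $Q$ at which $r$ is smooth and the germ of the
fiber lies in no affine hyperplane of ${\cal A}_{r(Q)}$. They form a
Zariski open set, since the second condition says that some osculating
space of the fiber has dimension $9$. Smooth maps are open, so it is
enough to find one such point. Put
$$
Q_g(z)=\tr(z\,{}^tz)-2\tr(g\adj z),\qquad g\in SO(3,\CC).
$$
These forms all have the same restriction to $W$, and
$Q_g(z)=Q_1(zg^{-1})$. Since $2\tr\adj z=(\tr z)^2-\tr(z^2)$, we get
$$
Q_1(z)=2\tr(z_+^2)-(\tr z_+)^2,\qquad z_+=(z+{}^tz)/2 .
$$
This is nondegenerate on symmetric matrices. So each $Q_g$ has rank
$6$, and $\ker Q_1$ is the space of skew matrices. The adjugate of the
skew matrix of $v\mapsto k\times v$ is $k\,{}^tk$, whose entries span
all quadratic forms in $k$. Hence $r$ is smooth at $Q_1$.

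Finally, the irreducible variety $SO(3)$ lies in no affine hyperplane
of the space of matrices. Indeed, the differences of its elements span
a nonzero subrepresentation of $\CC^3\otimes\CC^3$, which is
irreducible under $SO(3)\times SO(3)$. So $Q_1$ is a point of the
required kind.\qed

\sect{5. The Torelli theorem}

\no{5.1}
Section 4 accounts for the tangent cones at the points $\LL_m$. At a
limit of such points the multiplicity of $\Theta$ might jump. The next
lemma is needed only for these limits.

\smallskip
{\bf Lemma.}
{\sl Let $t$ be a general point of the general $T$. There is an
analytic arc $c(\eps)$ in $P$, with $c(0)=0$ and with $c'(0)\neq0$
representing $t\in\PP^8$, such that $\LL_m\otimes c(\eps)\in\Theta$
for all $\eps$ and all Pfaffian equations $m$ of $T$.}

\pf
{\it A rational curve with a node at $t$.}
Let $t=(x^0,y^0)$. Let $\Lambda$ and $\Lambda'$ be the tangent lines
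to the conics $q(\cdot,y^0)=0$ and $q(x^0,\cdot)=0$ at $x^0$ and
$y^0$. The curve $R=T\cap(\Lambda\times\Lambda')$ is singular at $t$.
Choose coordinates with $x^0=(1,0,0)$, $\Lambda=\{x_3=0\}$ and
$\Lambda'=\{y_3=0\}$. Then $A(x^0)y^0$ is a nonzero multiple of
$e_3=(0,0,1)$.

We may take $q$ general among the forms whose restriction to
$\Lambda\times\Lambda'$ is singular at $t$. Then $R$ is irreducible
with one node, and the discriminant $D=A_{12}^2-A_{11}A_{22}$ of
$R\to\Lambda$ is divisible by $x_2^2$. The entries $A_{i3}$ are
unconstrained, so the second bracket in (\ref{det}) is prime to $D$ on
$\Lambda$. Varying $A_{33}$, we see that $\delta(1,\xi,0)$ has six
simple roots $\xi_i$, none of them a root of $D$.

For $(x,y)\in R$ we have $y_3=0$ and ${}^tyA(x)y=0$. So the first two
coordinates of $A(x)y$ are $(wy_2,-wy_1)$ for a section $w$ of
$\OO_R(2,0)$, and $w^2=D$. By (\ref{s}), $w=s_3(\ell)$ at a point of
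$R$ lying on a line $\ell\in\tD$. On the normalization
$\nu:\PP^1\to R$, the quotient $h=w/x_2$ is a regular section of
$\nu^*\OO(1,0)$, because its square is.

\smallskip
{\it The arc.}
The map $\nu$ is an immersion into the smooth surface
$S'=p^{-1}(\Lambda)$. Since $-K_{S'}=\OO_{S'}(0,1)$, its normal bundle
there has degree $0$. So all three terms of
$$
0\to\nu^*{\cal T}_{S'}\to\nu^*{\cal T}_T\to\nu^*\OO(1,0)\to0
$$
have $H^1=0$. Hence $h$ lifts to a section of $\nu^*{\cal T}_T$, and
this section is tangent to a deformation $\nu_\eps:\PP^1\to T$ of
$\nu$. In the chart $x=(1,\xi,\zeta)$ we have
$\zeta\circ\nu_\eps=\eps h+O(\eps^2)$. For small $\eps$, the lines met
by $\nu_\eps$ form a reduced divisor $B_\eps$ of degree $12$ on $\tD$,
with $B_0=\pi^*(\Lambda\cap\Delta)$. Put $c(\eps)=\OO(B_0-B_\eps)$.
This lies in $P$ by (1.3).

\smallskip
{\it Its tangent vector.}
Write $x=(1,\xi,0)$ and $\delta'=\partial\delta/\partial\xi$. At the
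points of $B_0$ we have $h=s_3/\xi$. Pairing $c'(0)$ with the
differential (\ref{form}) and using (\ref{s}), we get
\begin{align*}
\langle c'(0),b\rangle
&=-\sum_{\ell\in B_0}\frac{s_3\,b(x,s)}{\xi\,\delta'}
=2\sum_{i=1}^6\mathop{\rm Res}_{\xi=\xi_i}
\frac{b(x,(\adj A(x))\,e_3)}{\xi\,\delta}\,d\xi\\
&=-2\,b(x^0,A(x^0)^{-1}e_3).
\end{align*}
The last step is the residue theorem: the numerator has degree at most
$5$ and the denominator has degree $7$, so the only other pole is
$\xi=0$. Thus $c'(0)$ is a nonzero multiple of $x^0\otimes y^0$.

\smallskip
{\it The translated arc lies in $\Theta$.}
Let $F$ be the pull-back by $m:T\to G$ of the dual tautological
bundle. It is a rank $2$ quotient of $E^*\otimes\OO_T$, with
determinant $\OO(1,1)$. The curve $\nu_\eps$ has bidegree $(2,2)$. So
$\nu_\eps^*F(1,0)$ is globally generated of degree $8$, and has
$h^0=10$.

The space $E^*\otimes H^0(\OO_{\PP^2}(1))$ has dimension $12$. It
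therefore contains an element $\varphi\ne0$ such that $\varphi(x)$
vanishes on the line $m(x\otimes y)$ for every $(x,y)$ on the curve
$\nu_\eps$. If $(x,y)\in\ell$, this line passes through $f(\ell)$. By
(4.2)(i), $\varphi$ is a nonzero section of
$\LL_m\otimes\pi^*\OO(1)=\LL_m(B_0)$, and we have just seen that it
vanishes on $B_\eps$. So $\LL_m\otimes c(\eps)\in P^+$ is
effective.\qed

\no{5.2} {\bf Theorem.}
{\sl Let $T$ be general. There is a $3$-dimensional irreducible
component $Z$ of $\Sing\Theta$ such that $T\subset\PP^8$ is the
intersection of the projectivized tangent cones of $\Theta$ at the
regular points of $Z$. The same holds with the regular locus replaced
by any nonempty Zariski open subset of $Z$, including $Z$ itself.}

\pf
Take $Y$ as in (4.3). Every form of rank $6$ can be written as
$\Pf\circ\,m$. So there is an irreducible variety $M$ of Pfaffian
equations which is mapped dominantly to $Y$ by
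$m\mapsto\Pf\circ\,m$. Let $Z$ be the closure of $\{\LL_m:m\in M\}$.
By (4.2), it is an irreducible subvariety of $\Sing\Theta$.

The point $\LL_m$ determines $\Pf\circ\,m$, which is the only equation
of its tangent cone that restricts to $q$. Hence $\dim Z\ge\dim Y=3$.
On the other hand, a local equation of $\Theta$ has Hessian of rank
$6$ at $\LL_m$. So $\Sing\Theta$ has dimension at most $9-6=3$ there.
Thus $Z$ is a component of dimension $3$.

Let $Z'\subset Z$ be open and nonempty. The forms $\Pf\circ\,m$ with
$m\in M$ and $\LL_m\in Z'$ are dense in $Y$, so their affine span is
${\cal A}_q$. These tangent cones alone have intersection $T$.

It remains to see that the tangent cone at every $\LL\in Z$ contains
$T$. Let $t$ and $c$ be as in (5.1). Since $\Theta$ is closed, it
contains the arc $\LL\otimes c(\eps)$. So the projectivized tangent
cone at $\LL$ contains the general point $t$ of $T$, and hence all of
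$T$.\qed

\no{5.3} {\bf Remark.}
The sextics of [I1, section 6] can be seen in this construction. A
general element of $E^*$, viewed as a section of $F$, vanishes where
the line $m(x\otimes y)$ lies in the corresponding plane of $\PP^3$.
This locus is cut on $W$ by three hyperplanes, so it is an elliptic
curve of bidegree $(3,3)$. It meets $\ell$ exactly when $f(\ell)$ lies
in the plane, so its class under (1.3) is $\LL_m$.

\sect{References}

{\small
\begin{description}
\item[{[At]}] M.~F.~Atiyah, Vector bundles over an elliptic curve,
Proc. London Math. Soc. 7 (1957), 414--452.
\item[{[B1]}] A.~Beauville, Vari\'et\'es de Prym et jacobiennes
interm\'ediaires, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 309--391.
\item[{[B2]}] A.~Beauville, Determinantal hypersurfaces, Michigan
Math. J. 48 (2000), 39--64.
\item[{[BEH]}] R.-O.~Buchweitz, D.~Eisenbud, J.~Herzog,
Cohen--Macaulay modules on quadrics, in: Lecture Notes in Math. 1273,
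Springer, 1987.
\item[{[CM]}] S.~Casalaina-Martin, Singularities of theta divisors in
algebraic geometry, arXiv:1207.1042.
\item[{[CFNP]}] E.~Colombo, P.~Frediani, J.~C.~Naranjo, G.~P.~Pirola,
On the local geometry of the moduli space of $(2,2)$-threefolds in
${\cal A}_9$, Rev. Mat. Iberoam. 41 (2025), 953--968.
\item[{[DIM]}] O.~Debarre, A.~Iliev, L.~Manivel, On nodal prime Fano
threefolds of degree 10, arXiv:1004.4724.
\item[{[FJSVV]}] S.~Frei, L.~Ji, S.~Sankar, B.~Viray, I.~Vogt, Curve
classes on conic bundle threefolds and applications to rationality,
arXiv:2207.07093.
\item[{[H]}] R.~Hartshorne, Algebraic Geometry, Springer, 1977.
\item[{[I1]}] A.~Iliev, The theta divisor of the bidegree (2,2)
threefold in $\PP^2\times\PP^2$, arXiv:alg-geom/9402001.
\item[{[I2]}] A.~Iliev, The theta divisor of bidegree (2,2) threefold
in $\PP^2\times\PP^2$, Pacific J. Math. 180 (1997), 57--88.
\item[{[I3]}] A.~Iliev, Minimal sections of conic bundles,
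arXiv:alg-geom/9505031.
\item[{[Mu1]}] D.~Mumford, Theta characteristics of an algebraic
curve, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 181--192.
\item[{[Mu2]}] D.~Mumford, Prym varieties I, in: Contributions to
Analysis, Academic Press, 1974, 325--350.
\item[{[Ve]}] A.~Verra, The Prym map has degree two on plane sextics,
in: The Fano Conference, Univ. Torino, 2004.
\item[{[Vo]}] C.~Voisin, Sur la jacobienne interm\'ediaire du double
solide d'indice deux, Duke Math. J. 57 (1988), 629--646.
\end{description}
}
\end{document}
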